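\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Isometry groups of almost rigid structures]{Isometry groups of almost rigid real-analytic geometric structures}
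\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a real-analytic geometric structure on a closed connected manifold. Suppose that $\sigma$ is rigid in Gromov's sense at one point, or almost rigid on some open set. We show that the smooth isometries of $\sigma$ form a Lie group in the $C^\infty$ topology, however $\sigma$ degenerates elsewhere. This fails for smooth almost rigid structures, and on noncompact manifolds. We also show that such a structure is almost rigid at every point, with uniform orders. A smooth isometry need not be determined by its Taylor series at a point, so the classical argument with frame bundles does not apply. In its place we derive from the theory of holonomic systems an estimate for the Killing operator with a loss of derivatives, and we recover the loss by interpolation.
\end{abstract}

\maketitle

\section{Introduction}

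We study the isometries of geometric structures that are rigid on part of a manifold and degenerate on the rest. The question we address arises from the work of Benveniste and Fisher \cite{BF}, who introduced the relevant class of structures:

\begin{prob}\label{problem}
Let $\sigma$ be an almost rigid geometric structure on a closed connected manifold $M$. Is the group $\Is(M,\sigma)$ of smooth diffeomorphisms preserving $\sigma$, with the $C^\infty$ topology, a finite-dimensional Lie group?
\end{prob}

Recall that $\sigma$ is \emph{$(j,k)$-almost rigid at $p$} if every isometric $(k+j)$-jet fixing $p$ whose $(k-1)$-jet is trivial has a trivial $k$-jet (our conventions are in \S\ref{s:notation}). It is \emph{almost rigid} on a set if one pair $(j,k)$ serves for all points of the set. The case $j=0$ is \emph{rigidity} in the sense of Gromov \cite{Gr}. The model of a rigid structure is a framing, and the model of an almost rigid one is a framing that degenerates to finite order along a subvariety.

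For rigid structures the answer is affirmative. The first case, that of Riemannian metrics, is due to Myers and Steenrod \cite{MS}. It was extended to $G$-structures of finite type (see \cite{Ko}), and by Gromov to all rigid structures. In these cases the isometry group acts freely and properly on a bundle of frames of some order, and is identified with one of its orbits.

Rigidity at every point is, however, too much to ask in several natural situations. Katok and Lewis \cite{KL} obtained new actions of higher rank lattices by blowing up fixed points of affine actions. Benveniste and Fisher showed that these actions preserve no rigid structure, but do preserve an almost rigid one. Bekkara and Zeghib \cite{BZ}, who use the term sub-rigid, found the same property in generic sub-Riemannian and lightlike metrics. Dumitrescu \cite{Du} gives the name almost rigid to meromorphic structures that are rigid off an analytic subset. As far as we know, Problem~\ref{problem} has been answered only for particular geometries. One either attaches to $\sigma$ an auxiliary structure that is rigid everywhere, as in \cite{BZ}, or parametrizes the isometries by their jets, as was done for classes of minimal CR manifolds in \cite{BRWZ,LMZ}.

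Neither method can work in general. We shall see that a real-analytic almost rigid structure on a closed surface may have a nontrivial smooth isometry that fixes an open set pointwise. It is also not enough to know that the Killing fields form a finite-dimensional space. Palais' theorem \cite{Pa} then gives a Lie group structure on $\Is(M,\sigma)$, but a priori with uncountably many components and with a topology finer than the $C^\infty$ one.

We answer Problem~\ref{problem} for all real-analytic structures, under a hypothesis that involves only an arbitrarily small piece of $M$.

\begin{thm}\label{t:main}
Let $\sigma$ be a real-analytic geometric structure on a closed connected manifold $M$. Assume that $\sigma$ is rigid at some point, or almost rigid on some nonempty open set. Then $\Is(M,\sigma)$, with the $C^\infty$ topology, is a Lie group acting smoothly on $M$. Its Lie algebra is the space of smooth Killing fields of $\sigma$.
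\end{thm}

The hypothesis has several equivalent forms. In particular, almost rigidity spreads from one open set to the whole manifold, whatever the degeneracies are.

\begin{thm}\label{t:jets}
For a real-analytic geometric structure $\sigma$ on a connected manifold $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma$ is almost rigid on some nonempty open set.
\item[(ii)] At each point of some nonempty open set, the germs of real-analytic Killing fields form a finite-dimensional space.
\item[(iii)] For every compact set $K\subset M$ there is an integer $\ell$ such that $\sigma$ is $(\ell,k)$-almost rigid at every point of $K$ for every $k\geq\ell$.
\end{enumerate}
They hold if $\sigma$ is rigid at one point.
\end{thm}

By (iii), two local isometries with the same $\ell$-jet at a point of $K$ have the same Taylor series there, and so have the same germ if they are real-analytic. The next result shows that this last conclusion fails for smooth isometries. It also shows that Theorem~\ref{t:main} needs both analyticity and compactness. In particular, Problem~\ref{problem} has a negative answer for smooth structures.

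\begin{thm}\label{t:examples}
There exist almost rigid structures, each consisting of $\dim M$ vector fields, of the following kinds:
\begin{enumerate}
\item[(a)] real-analytic on $\T^2$, with a nontrivial smooth isometry equal to the identity on an open set;
\item[(b)] real-analytic on $\R\times\T^1$, with an infinite-dimensional isometry group;
\item[(c)] smooth on $\T^3$, with an infinite-dimensional isometry group.
\end{enumerate}
\end{thm}

We single out three cases of Theorem~\ref{t:main}.

\begin{cor}\label{c:cases}
On a closed connected real-analytic manifold, the smooth diffeomorphisms preserving any one of the following form a Lie group in the $C^\infty$ topology:
\begin{enumerate}
\item[(a)] a real-analytic symmetric $2$-tensor, covariant or contravariant, that is nondegenerate at one point;
\item[(b)] each member of a finite family of real-analytic vector fields that spans the tangent space at one point;
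\item[(c)] a real-analytic CR structure of hypersurface type whose Levi form is nondegenerate at one point.
\end{enumerate}
\end{cor}

In (a) the rank and the signature may vary arbitrarily. In (c), unlike in \cite{BRWZ,LMZ}, the manifold may have nonminimal points. At such points smooth CR diffeomorphisms need not be real-analytic \cite{KoL}.

To prove Theorem~\ref{t:main} we reduce the Killing equation, near any point, to an integrable connection with poles. The poles may be irregular, which accounts for Theorem~\ref{t:examples}(a). We then use the constructibility of tempered solutions of holonomic systems \cite{KS16,Mo}, the one deep result on which we rely. It yields an estimate for the Killing operator that is valid across the poles but loses derivatives. The lost derivatives fall on a quadratic term, where interpolation absorbs them, as in the uniqueness part of the Nash--Moser theorem \cite{Ha}.

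Theorem~\ref{t:jets} comes from the same connection. After a blow-up it becomes a singular ordinary differential equation whose exponents do not depend on the parameters. The closest earlier results concern finite jet determination for real-analytic hypersurfaces of $\C^n$ at degenerate points. Singular differential equations were used for that problem by Ebenfelt, Lamel and Zaitsev \cite{ELZ}, and were combined with blow-ups by Lamel and Mir \cite{LM}. The holomorphically nondegenerate case is due to Juhlin \cite{Ju}.

Notation is fixed in \S\ref{s:notation}. In \S\ref{s:special} we prove the Lie group property for a class of smooth structures that we call coercive. The normal form of the Killing equation is obtained in \S\ref{s:normal}. Theorems~\ref{t:jets} and~\ref{t:examples} are proved in \S\ref{s:blowup} and \S\ref{s:examples}. In \S\ref{s:final} we show that the structures of Theorem~\ref{t:main} are coercive. The proof of that theorem does not use \S\ref{s:blowup} or \S\ref{s:examples}.

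\section{Notation}\label{s:notation}

Throughout, $M$ is a connected $n$-manifold without boundary. If $u$ is a smooth germ or a formal power series at $p$, possibly vector valued, then $\ord_pu$ is the lowest degree that occurs in its Taylor series, and is infinite if that series vanishes. The order of a Laurent series in one variable is defined in the same way. When $M$ is closed, $\|\cdot\|_0\leq\|\cdot\|_1\leq\cdots$ are fixed $C^m$ norms on sections of vector bundles.

Let $Z$ be a manifold with a smooth action of the group of $r$-jets of diffeomorphisms of $(\R^n,0)$. A \emph{geometric structure of order $r$} is a smooth section $\sigma$ of the bundle $E\to M$ with fibre $Z$ associated with the bundle of $r$-frames. It is real-analytic if $M$, $Z$, the action and $\sigma$ are. We do not require the action to be algebraic.

A local diffeomorphism $f$ is an \emph{isometry} if $f^*\sigma=\sigma$. If $f(p)=p$ and $k\geq r$, the $k$-jet of $f$ at $p$ is \emph{isometric} if $f^*\sigma$ and $\sigma$ have the same $(k-r)$-jet at $p$. A jet is \emph{trivial} if it is that of the identity. In the definition of almost rigidity it is understood that $j\geq0$, $k\geq1$ and $k+j\geq r$.

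We write $\exp(t\xi)$ for the flow of a vector field $\xi$. The \emph{Killing operator}
\[
\cK\xi:=\frac{d}{dt}\Big|_{t=0}\exp(t\xi)^*\sigma
\]
is a linear differential operator of order at most $r$, with values in the pull-back by $\sigma$ of the vertical tangent bundle of $E$. Its coefficients are real-analytic if $\sigma$ is. The solutions of $\cK\xi=0$ are the \emph{Killing fields}; they are the vector fields whose flows consist of isometries. In local coordinates on $M$ and $Z$, the value $(f^*\sigma)(x)$ is a smooth function of $j^r_xf$. Hence, whenever $j^r_x(f-\id)$ is small,
\begin{equation}\label{e:taylor}
(f^*\sigma-\sigma)(x)=\cK(f-\id)(x)+\Theta\big(x,j^r_x(f-\id)\big),
\end{equation}
where $\Theta(x,z)$ is smooth and vanishes to second order along $z=0$.

\section{The Lie group property for a special class of structures}\label{s:special}

In this section $M$ is closed and $\sigma$ is only assumed to be smooth. We denote by $\g$ the space of smooth Killing fields on $M$.

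\begin{defin}\label{d:coercive}
The structure $\sigma$ is \emph{coercive} if there are finitely many continuous linear forms $\lambda_1,\ldots,\lambda_s$ on the space of smooth vector fields with the following property: a sequence $(\xi_\nu)$ is bounded in $C^\infty$ as soon as $(\cK\xi_\nu)$ is bounded in $C^\infty$ and each sequence $(\lambda_a(\xi_\nu))$ is bounded.
\end{defin}

The section is devoted to the following statement.

\begin{prop}\label{p:lie}
If $\sigma$ is coercive, then $\Is(M,\sigma)$, with the $C^\infty$ topology, is a Lie group acting smoothly on $M$, with Lie algebra $\g$.
\end{prop}

Fix a smooth Riemannian metric on $M$. Orthogonality of vector fields refers to its $L^2$ product. We begin with the linear problem.

\begin{lem}\label{l:estimate}
If $\sigma$ is coercive, then $\dim\g<\infty$, and there are $m$ and $C$ such that
\begin{equation}\label{e:estimate}
\|\xi\|_0\leq C\,\|\cK\xi\|_m\qquad\text{for all smooth }\xi\perp\g .
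\end{equation}
\end{lem}

\begin{proof}
If $\xi\in\g$ is annihilated by all the $\lambda_a$, then the sequence $(\nu\xi)$ is bounded, so $\xi=0$. Thus $\dim\g\leq s$.

Choose $m_0$ such that the $\lambda_a$ are continuous for $\|\cdot\|_{m_0}$. If \eqref{e:estimate} fails for all $m$ and $C$, there are $\xi_\nu\perp\g$ with $\|\xi_\nu\|_{m_0}=1$ and $\|\cK\xi_\nu\|_\nu\leq1/\nu$. By coercivity this sequence is bounded in $C^\infty$, so a subsequence converges in $C^\infty$. The limit is nonzero, belongs to $\g$ and is orthogonal to $\g$, which is impossible.
\end{proof}

For a small vector field $\xi$ put $f_\xi(x):=\Exp_x\xi(x)$, where $\Exp$ is the Riemannian exponential map. Every continuous map $f$ that is uniformly close to the identity equals $f_\xi$ for a unique small $\xi=:\xi(f)$. For each $k$, we have $f\to\id$ in $C^k$ if and only if $\|\xi(f)\|_k\to0$. Set $\mu:=2(m+r)$, with $m$ as in Lemma~\ref{l:estimate}.

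\begin{lem}\label{l:slice}
Let $\sigma$ be coercive. There is $\varepsilon>0$ such that if $\xi\perp\g$ is smooth, $\|\xi\|_\mu<\varepsilon$ and $f_\xi$ is an isometry, then $\xi=0$.
\end{lem}

\begin{proof}
In a chart, $f_\xi(x)-x-\xi(x)$ is a smooth function of $(x,\xi(x))$ vanishing to second order in $\xi(x)$. Thus \eqref{e:taylor} gives
\[
0=f_\xi^*\sigma-\sigma=\cK\xi+\widetilde\Theta(x,j^r_x\xi),
\]
where $\widetilde\Theta$ is again smooth and vanishes to second order in its second argument. Differentiating up to $m$ times, in finitely many charts, we get $\|\cK\xi\|_m\leq C_1\|\xi\|_{m+r}^2$ when $\|\xi\|_{m+r}$ is small. Combine this with \eqref{e:estimate} and the interpolation inequality $\|\xi\|_{m+r}^2\leq C_2\|\xi\|_0\|\xi\|_\mu$ (see \cite[\S II.2.2]{Ha}). The result is
\[
\|\xi\|_0\leq CC_1C_2\,\|\xi\|_\mu\,\|\xi\|_0 .
\]
So $\xi=0$ once $CC_1C_2\,\varepsilon<1$.
\end{proof}

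\begin{proof}[Proof of Proposition~{\rm\ref{p:lie}}]
Let $\pi$ be the orthogonal projection onto $\g$. For $Y\in\g$ near $0$ and $f\in C^0(M,M)$ near the identity, set
\[
\Psi(Y,f):=\pi\,\xi\big(\exp(-Y)\circ f\big)\in\g .
\]
The value at $x$ of $\xi(\exp(-Y)\circ f)$ is a smooth function of $(Y,x,f(x))$. Hence $\Psi$ and $\partial_Y\Psi$ are continuous. Moreover $\Psi(0,\id)=0$ and $\partial_Y\Psi(0,\id)=-\id_\g$. By the implicit function theorem, the equation $\Psi(Y,f)=0$ has a unique small solution $Y=Y(f)$, which is continuous in $f$ and vanishes at $f=\id$.

Let $f$ be an isometry close to the identity in $C^\mu$. Then so is $\exp(-Y(f))\circ f$, and its vector field is orthogonal to $\g$. Lemma~\ref{l:slice} gives $f=\exp Y(f)$. By uniqueness, we also have $Y(\exp Y')=Y'$ for small $Y'\in\g$. Therefore $\exp$ is a homeomorphism from a neighbourhood of $0$ in $\g$ onto a neighbourhood of the identity in $\Is(M,\sigma)$, for the $C^\infty$ topology.

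Since $\g$ is a finite-dimensional Lie algebra of complete vector fields, its flows generate a connected Lie group $G$ acting smoothly and effectively on $M$ \cite{Pa}. We have just shown that $G$, with its Lie topology, is an open subgroup of $\Is(M,\sigma)$. The proposition follows.
\end{proof}

\section{A normal form for the Killing equation}\label{s:normal}

Our aim in this section is Proposition~\ref{p:normal}, which describes the Killing equation near \emph{any} point of $M$. We first relate almost rigidity to the operator $\cK$.

\begin{lem}\label{l:linear}
Let $\sigma$ be a smooth structure of order $r$, and let $p\in M$.
\begin{enumerate}
\item[(a)] If $\sigma$ is $(j,k)$-almost rigid at $p$, then every germ of a vector field $\xi$ satisfies
\begin{equation}\label{e:linrigid}
\ord_p\xi\geq k\ \text{ and }\ \ord_p\cK\xi>k+j-r\quad\Longrightarrow\quad\ord_p\xi>k .
\end{equation}
\item[(b)] Suppose that, for some integer $\ell_0\geq0$,
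\begin{equation}\label{e:order}
\ord_p\cK\xi\leq\ord_p\xi+\ell_0\qquad\text{whenever }\ \ell_0\leq\ord_p\xi<\infty .
\end{equation}
Then $\sigma$ is $(j,k)$-almost rigid at $p$ for all $j,k>\ell_0+2r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The flow of $\xi$ fixes $p$, so it acts on the manifold of $(k+j-r)$-jets at $p$ of sections of $E$. The generator of this action vanishes at the jet of $\sigma$. Thus the $(k+j)$-jets of the maps $\exp(t\xi)$ are isometric. Their $(k-1)$-jets are trivial, hence so are their $k$-jets. Differentiating at $t=0$ gives $\ord_p\xi>k$.

(b) Otherwise there is a diffeomorphism $f$ with isometric $(k+j)$-jet such that, in coordinates, $\xi:=f-\id$ has order exactly $k$. By \eqref{e:taylor},
\[
\ord_p\cK\xi\geq\min\{k+j-r+1,\ 2(k-r)\}>k+\ell_0 ,
\]
which contradicts \eqref{e:order}.
\end{proof}

For the rest of the section $\sigma$ is real-analytic. Let $U$ be a connected coordinate domain over which $\cK$ is given by scalar components $\cK_a$, and let $\F_U$ be the field of fractions of the ring of real-analytic functions on $U$. Consider the $\F_U$-vector space whose basis consists of the symbols $\partial^\alpha\xi^i$, with $1\leq i\leq n$ and $\alpha$ a multi-index. Let $\cN_U$ be its quotient by the span of all the expressions $\partial^\beta(\cK_a\xi)$. The derivations $\partial_1,\ldots,\partial_n$ act on $\cN_U$.

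The dimension of $\cN_U$ does not depend on the coordinates or on the choice of components. It does not change when $U$ is shrunk, since this only extends the field of scalars. As $M$ is connected, it is the same for all $U$. We call it the \emph{rank} of $\sigma$.

\begin{lem}\label{l:rank}
The rank of $\sigma$ is finite if condition {\rm(i)} or {\rm(ii)} of Theorem~{\rm\ref{t:jets}} holds, or if $\sigma$ is rigid at one point.
\end{lem}

\begin{proof}
Condition \eqref{e:linrigid} is a statement about linear forms on the space of $(k+j)$-jets of vector fields at $p$. It says that each $\partial^\alpha\xi^i$ with $|\alpha|=k$ is a linear combination of the forms
\begin{equation}\label{e:forms}
\partial^\gamma\xi^l\quad(|\gamma|<k),\qquad \partial^\beta(\cK_a\xi)\quad(|\beta|\leq k+j-r).
\end{equation}
For $j=0$ it says that these forms span all linear forms, which is an open condition on $p$. So if (i) holds, or if $\sigma$ is rigid at one point, then \eqref{e:linrigid} holds on some $U$. At a generic point of $U$, the rank of a real-analytic matrix equals its rank over $\F_U$. Hence each derivative of order $k$ is a combination of the expressions \eqref{e:forms} over $\F_U$. Differentiating and using induction, we see that the derivatives of order less than $k$ span $\cN_U$.

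For (ii) we use the Riquier--Janet theory \cite[Chapter VIII]{Ri}. Off a proper analytic subset of $U$, the system $\cK\xi=0$ is equivalent to a passive orthonomic system, whose parametric derivatives form a basis of $\cN_U$. At any point off this subset, Riquier's theorem provides a real-analytic solution for which one chosen parametric derivative takes the value $1$ and all the others take the value $0$. If the rank is infinite, the space of Killing germs is therefore infinite-dimensional at a dense set of points, and (ii) fails.
\end{proof}

\begin{prop}\label{p:normal}
Assume that $\sigma$ has finite rank $N$, and choose real-analytic coordinates centred at any point of $M$. Then there is a ball $X\subset\C^n$ centred at $0$ on which the coefficients of $\cK$ are holomorphic and
\begin{equation}\label{e:normal}
\begin{aligned}
\delta\,\xi&=A_0P\xi+Q_0\cK\xi,\\
\delta\,\partial_i(P\xi)&=A_iP\xi+Q_i\cK\xi\qquad(1\leq i\leq n)
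\end{aligned}
\end{equation}
identically in $\xi$. Here $\delta\not\equiv0$ is a holomorphic function, real on $X\cap\R^n$, the $A_i$ are holomorphic matrices, and $P$, $Q_i$ are matrices of holomorphic differential operators, $P$ having $N$ rows. Moreover, the operators $\partial_i-A_i/\delta$, $1\leq i\leq n$, commute.
\end{prop}

\begin{proof}
Let $P\xi$ be a column of derivatives $\partial^\alpha\xi^i$ whose classes form a basis $e$ of $\cN_U$. Expand the classes of $\xi$ and of $\partial_i(P\xi)$ in this basis and clear denominators. This gives \eqref{e:normal} on $U$. The finitely many coefficients involved extend holomorphically to a ball $X$, and the identities persist there.

Put $B_i:=A_i/\delta$, so that $\partial_ie=B_ie$. From $\partial_j\partial_ie=\partial_i\partial_je$ we get $\partial_jB_i+B_iB_j=\partial_iB_j+B_jB_i$, which is the asserted commutation.
\end{proof}

\section{Orders of vanishing via blow-ups and proof of Theorem~\ref{t:jets}}\label{s:blowup}

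\subsection{A uniform bound for integrable connections}
We fix a ball $X\subset\C^n$, a holomorphic function $\delta\not\equiv0$ and holomorphic $N\times N$ matrices $A_1,\ldots,A_n$ on $X$, with $N\geq1$, such that the operators $\partial_i-A_i/\delta$ commute. The estimate we need is the following.

\begin{prop}\label{p:order}
For every compact set $K\subset X$ there is an integer $\ell$ such that, for all $p\in K$ and all $u\in\C[[x-p]]^N$ with $\ell\leq\ord_pu<\infty$,
\begin{equation}\label{e:uorder}
\min_i\ \ord_p(\delta\,\partial_iu-A_iu)\leq\ord_pu+\ell .
\end{equation}
\end{prop}

Let $V\subset X$ be an irreducible closed analytic subset. We blow up all the points of $V$ simultaneously, by means of the map
\[
\beta(t,p,v):=p+tv,\qquad p\in V,\quad v\in\C^n .
\]
Let $S$ be the ring of restrictions to $V\times\C^n$ of the elements of $\cO(X)[v]$. It is an integral domain, and we denote its field of fractions by $\E$. If $g\in\cO(X)$ is not identically zero, then $g\circ\beta$ is a nonzero element of $S[[t]]$. With $\theta:=t\,\partial/\partial t$, our system induces the singular ordinary differential equation
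\begin{equation}\label{e:ode}
\theta u=Au,\qquad A:=t\sum_{i=1}^n v_i\,\frac{A_i\circ\beta}{\delta\circ\beta},
\end{equation}
with coefficients in $\E((t))$.

We reduce \eqref{e:ode} to a scalar equation by the classical cyclic vector argument. For a row vector $c$, put $c_0:=c$ and $c_{j+1}:=\theta c_j+c_jA$. Let $T$ be the matrix with rows $c_0,\ldots,c_{N-1}$. These rows are obtained from $c,\theta c,\ldots,\theta^{N-1}c$ by a unipotent triangular linear substitution. If $c=\sum_{a=0}^{N-1}\gamma_at^a$ with constant rows $\gamma_a$, then the rows $\theta^jc=\sum_a a^jt^a\gamma_a$ are in turn obtained from the $\gamma_a$ by an invertible linear substitution. So $\det T$ is a nonzero polynomial in the entries of the $\gamma_a$. We fix $\gamma_a\in\C^N$ for which $\det T\neq0$.

Write $c_N=-\sum_{j<N}a_jc_j$ with $a_j\in\E((t))$, and set
\begin{equation}\label{e:L}
L:=\theta^N+\sum_{j<N}a_j\theta^j=t^{-d}\big(b(\theta)+t\,b_1(\theta)+t^2b_2(\theta)+\cdots\big),
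\end{equation}
where $d\geq0$ and $b,b_1,\ldots$ are polynomials over $\E$, with $b\neq0$. A solution $y$ of $Ly=0$ gives the solution $T^{-1}(\theta^jy)_{0\leq j<N}$ of \eqref{e:ode}.

The next lemma is a form of the familiar fact that the exponents of an integrable connection are constant. We include a proof.

\begin{lem}\label{l:constant}
We have $b=b_*b_0$, where $b_*\in\E$ and $b_0$ is a monic polynomial with complex coefficients.
\end{lem}

\begin{proof}
Choose a connected coordinate domain $W\subset V_{\rm reg}\times\C^n$ on which the roots of $b$ are holomorphic functions. Then $\E$ embeds in the field $\E'$ of meromorphic functions on $W$. It suffices to show that the roots are constant.

Suppose that $\lambda$ is a nonconstant root. Adding an integer to $\lambda$, we may assume that none of $\lambda+1,\lambda+2,\ldots$ is a root. By \eqref{e:L}, the equation $Ly=0$ then has a formal solution $y=t^\lambda(1+y_1t+\cdots)$ with $y_\nu\in\E'$. Hence \eqref{e:ode} has a nonzero solution $u\in t^\lambda\,\E'((t))^N$.

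Let $\partial$ be a coordinate vector field on $W$ with $\partial\lambda\neq0$, and put
\[
\nabla:=\partial-\sum_{i=1}^n(\partial p_i+t\,\partial v_i)\,\frac{A_i\circ\beta}{\delta\circ\beta}.
\]
The operators $\theta-A$ and $\nabla$ are covariant derivatives, along commuting vector fields, of the pull-back by $\beta$ of a flat connection. They therefore commute on $t^\lambda\,\E'((t))[\log t]^N$, where $\partial t^\lambda=(\partial\lambda)\,t^\lambda\log t$. So $\nabla^ju$ solves \eqref{e:ode} for every $j$, and its degree in $\log t$ is exactly $j$.

The vectors $t^{-\lambda}\nabla^ju$ are thus infinitely many solutions of $\theta w=(A-\lambda)w$, linearly independent over $\E'$. Their entries lie in the differential field $\E'((t))(\log t)$, whose field of $\theta$-constants is $\E'$. But a system of size $N$ has at most $N$ solutions independent over the constants. This contradiction proves the lemma.
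\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{p:order}}]
We shall find, for each irreducible $V$, a proper closed analytic subset $V'\subset V$ and one integer $\ell$ that serves for all $p\in V\setminus V'$. Only finitely many irreducible components of $V'$ meet $K$, and they have smaller dimension. The proposition then follows by descending induction, starting from $V=X$.

Choose $h\in S\setminus\{0\}$ such that the lowest coefficient of $\delta\circ\beta$ is invertible in $S[1/h]$. Then $A$ and $T$ have entries in $S[1/h]((t))$. After replacing $h$ by a multiple, the lowest coefficient of $\det T$ and the element $b_*$ are units of $S[1/h]$ too. Now $1/(\delta\circ\beta)$, the $a_j$ and the entries of $T$ and $T^{-1}$ all lie in $t^{-\kappa}S[1/h][[t]]$ for some integer $\kappa\geq0$. Let $V'$ be the set of $p\in V$ for which $h(p,\cdot)\equiv0$. Take $\ell\geq4\kappa$ so large that $\ell-\kappa$ exceeds every integer root of $b_0$.

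Let $p\in V\setminus V'$, and suppose that $u$ has order $k\geq\ell$ and violates \eqref{e:uorder}. Choose $v\in\C^n$ at which neither $h(p,\cdot)$ nor the lowest homogeneous part of $u$ vanishes. Evaluation at $(p,v)$ is a ring homomorphism $S[1/h]((t))\to\C((t))$ that commutes with $\theta$. We apply it to all the objects above, without changing their names. The series $\tilde u(t):=u(p+tv)$ has order $k$, while
\[
\rho:=\theta\tilde u-A\tilde u=\frac{t}{\delta\circ\beta}\sum_i v_i\,(\delta\,\partial_iu-A_iu)(p+tv)
\]
has order greater than $k+\ell-\kappa$.

Put $y_j:=c_j\tilde u$ and $y:=y_0$. Then $y_{j+1}=\theta y_j-c_j\rho$ for $j<N$, and $y_N=-\sum_{j<N}a_jy_j$. It follows that
\begin{equation}\label{e:errors}
\ord(y_j-\theta^jy)>k+\ell-2\kappa\quad(j\leq N),\qquad\ord Ly>k+\ell-3\kappa\geq k+\kappa .
\end{equation}
Since $\tilde u=T^{-1}(y_j)_{j<N}$, some $y_j$ with $j<N$ has order at most $k+\kappa$. By \eqref{e:errors} the same holds for $\theta^jy$, and hence for $y$. On the other hand $\ord y\geq k-\kappa\geq\ell-\kappa$, so $\ord y$ is not a root of $b_0$. By \eqref{e:L} and Lemma~\ref{l:constant},
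\[
\ord Ly=\ord y-d\leq k+\kappa .
\]
This contradicts \eqref{e:errors}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:jets}}
Clearly (iii) implies (i). It also implies (ii), because by Lemma~\ref{l:linear}(a) a real-analytic Killing germ of order at least $\ell$ at a point of $K$ must vanish. In view of Lemma~\ref{l:rank}, it remains to prove (iii) for a structure of finite rank. By Lemma~\ref{l:linear}(b), it suffices to find $\ell_0$ such that \eqref{e:order} holds for all $p\in K$. We may assume that $K\subset X\cap\R^n$, with $X$ as in Proposition~\ref{p:normal}.

Let $q$ bound the orders of the operators $P$, $Q_i$ and the numbers $\ord_p\delta$, $p\in K$. Let $\ell$ be given by Proposition~\ref{p:order} (take $\ell=0$ if $N=0$), and set $\ell_0:=\ell+2q$. Suppose that $\ord_p\xi=k\geq\ell_0$ and $\ord_p\cK\xi>k+\ell_0$, and put $u:=P\xi$. Then $\ord_pu\geq k-q\geq\ell$. Also $\ord_p(\delta\xi)\leq k+q<\ord_pQ_0\cK\xi$, so the first identity in \eqref{e:normal} gives $\ord_pu\leq k+q$. In particular $N\geq1$. The second identity gives, for every $i$,
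\[
\ord_p(\delta\,\partial_iu-A_iu)>k+\ell_0-q\geq\ord_pu+\ell .
\]
This contradicts Proposition~\ref{p:order}. \qed

\section{Degenerate framings and proof of Theorem~\ref{t:examples}}\label{s:examples}

All three examples come from one construction. Let $\Sigma$ be $\R$, $\T^1=\R/2\pi\mathbb Z$ or $\T^2$, with coordinates $x_i$. Let $h$ be a smooth function on $\Sigma$, and write $h_i:=\partial_ih$. On $M=\Sigma\times\R P^1$, with $u$ the affine coordinate of $\R P^1$, let $\sigma$ consist of the vector fields
\[
X_0:=\partial_u,\qquad X_i:=h^3\partial_i+2h_i\,u\,\partial_u\qquad(1\leq i\leq\dim\Sigma).
\]
In the coordinate $w=1/u$ we have $\partial_u=-w^2\partial_w$ and $u\,\partial_u=-w\,\partial_w$. So these fields are smooth on $M$, and real-analytic if $h$ is. They form a framing where $h\neq0$ and $u\neq\infty$, and $\sigma$ is rigid there.

For a component $\omega$ of $\{h\neq0\}$, let $\varphi_\omega$ be equal to $e^{-1/h^2}$ on $\omega$ and to $0$ elsewhere. This function is smooth and satisfies $h^3\partial_i\varphi_\omega=2h_i\varphi_\omega$. Consequently
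\[
(x,u)\longmapsto(x,\,u+\varphi(x))
\]
is an isometry for every finite linear combination $\varphi$ of the $\varphi_\omega$.

Take $h=\sin x$ on $\T^1$. The structure is almost rigid by Theorem~\ref{t:jets}, and $\omega=(0,\pi)$ gives (a). Its lift to $\R\times\R P^1$ gives (b).

For (c), take $\Sigma=\T^2$ and $h=\sin^2x_2-\psi(x_1)$, where $\psi\geq0$ is smooth and $\{\psi>0\}$ has infinitely many components. Then so has $\{h<0\}$, and the isometry group contains an infinite-dimensional vector space. Note that $h$ vanishes to order at most $2$ at every point. By Lemma~\ref{l:linear}(b), almost rigidity will follow if we verify \eqref{e:order} at every $p$ with $\ell_0=20$.

Use the fibre coordinate $z=u$ if $u(p)$ is finite, and $z=w$ otherwise. Suppose that $\xi=a_1\partial_1+a_2\partial_2+b\,\partial_z$ has order $k\geq20$ at $p$, and that all the brackets $[X_i,\xi]$ have order greater than $m:=k+20$. The horizontal components of these brackets are $X_ia_j$ for $i\neq j$, and $X_ia_i-\xi(h^3)$ for $i=1,2$. Dividing by $w^2$ where necessary and by $h^3$, we find that
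\[
\partial_za_1,\quad\partial_za_2,\quad\partial_1a_2,\quad\partial_2a_1,\quad\partial_1a_1-\partial_2a_2
\]
have order greater than $m-8$. So all second derivatives of the $a_j$ have order greater than $m-9$. As $\ord_pa_j\geq2$, this gives $\ord_pa_j>m-7$. Hence $\ord_pb=k$, and the brackets $[X_i,b\,\partial_z]$ have order greater than $m-8$. Computing them, we see that
\[
g_0:=\begin{cases}\partial_ub&\text{if }z=u,\\ w\,\partial_wb-2b&\text{if }z=w,\end{cases}
\qquad g_i:=h^3\partial_ib-2h_ib\quad(i=1,2)
\]
all have order greater than $m-9>k+1$.

If $h(p)=0$, choose $i$ with $\ord_ph_i=\ord_ph-1\leq1$. Then $2h_ib$ has smaller order than $h^3\partial_ib$, so $\ord_pg_i\leq k+1$, a contradiction. If $h(p)\neq0$, then $\partial_1b$ and $\partial_2b$ have order at least $k$. The lowest homogeneous part of $b$ is then a multiple of $(z-z(p))^k$. Since $k>2$, we get $\ord_pg_0\leq k$, again a contradiction. Theorem~\ref{t:examples} is proved. \qed

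\section{Coercivity across the degeneracies and proof of Theorem~\ref{t:main}}\label{s:final}

\subsection{The holonomic system of a structure}
The link with \S\ref{s:special} is provided by the following statement.

\begin{prop}\label{p:coercive}
A real-analytic structure of finite rank on a closed manifold is coercive.
\end{prop}

We shall use three known results. In the first two, $X$ is an open subset of $\C^n$, $\cD_X$ is its sheaf of holomorphic differential operators and $\Omega_X$ is its sheaf of holomorphic $n$-forms.

\begin{enumerate}
\item[(F1)] (Kashiwara \cite{Ka}.) If a coherent $\cD_X$-module $\cM$ is holonomic off the zero set of a holomorphic function $\delta$, then its localization $\cM[1/\delta]$ is holonomic, and in particular coherent, on $X$.
\item[(F2)] (Kashiwara--Schapira \cite[Theorem 2.5.13]{KS16}; see also Morando \cite{Mo}.) If $\cL$ is a holonomic $\cD_X$-module and $F$ is an $\R$-constructible sheaf on $X$, then the complex $\mathcal Thom(F,\Omega_X)\otimes^{L}_{\cD_X}\cL$ has $\R$-constructible cohomology. Here $\mathcal Thom$ is Kashiwara's functor of tempered cohomology.
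\item[(F3)] (\L ojasiewicz \cite{Lo}; see \cite[Chapter VI]{Ma}.) If $g\not\equiv0$ is real-analytic on a connected open set $U\subset\R^n$, then $g\,C^\infty(U)$ is closed in $C^\infty(U)$. Hence multiplication by $g$ is a topological isomorphism onto its image.
\end{enumerate}

No regularity of $\cL$ is assumed in (F2), which rests on the resolution of turning points by Kedlaya \cite{Ke} and Mochizuki \cite{Mc}. We need only one consequence of it. For a closed ball $B\subset\R^n$, let $\mathcal E'(B)$ be the space of complex distributions on $\R^n$ supported in $B$.

\begin{lem}\label{l:coker}
Let $\cL$ be a holonomic $\cD_X$-module with a finite free resolution
\[
0\to\cD_X^{n_d}\to\cdots\to\cD_X^{n_1}\xrightarrow{\ \cdot R\ }\cD_X^{n_0}\to\cL\to0 ,
\]
and let $B\subset X\cap\R^n$ be a closed ball. Then the transposed operator ${}^tR\colon\mathcal E'(B)^{n_1}\to\mathcal E'(B)^{n_0}$ has a finite-dimensional cokernel.
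\end{lem}

\begin{proof}
Apply (F2) to the constant sheaf $F=\C_B$ on $B$. By \cite[\S5]{KS96}, the complex $\mathcal Thom(\C_B,\Omega_X)[n]$ is isomorphic to the sheaf $\mathcal B$ of distribution densities on $\R^n$ with support in $B$, on which $\cD_X$ acts on the right by transposition. Thus the complex
\[
0\to\mathcal B^{n_d}\to\cdots\to\mathcal B^{n_1}\xrightarrow{\ {}^tR\ }\mathcal B^{n_0}\to0
\]
has $\R$-constructible cohomology. Its support is compact, so its hypercohomology is finite-dimensional. Since $\mathcal B$ is a fine sheaf, this hypercohomology is the cohomology of the complex of global sections. The last group of that cohomology is the cokernel in question.
\end{proof}

The $\cD_X$-module defined by $\cK$ need not be holonomic along $\{\delta=0\}$. We remove its $\delta$-torsion and compensate by means of (F3).

\begin{proof}[Proof of Proposition~{\rm\ref{p:coercive}}]
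Fix a point of $M$ and apply Proposition~\ref{p:normal} there. Let $\cM$ be the quotient of $\cD_X^n$ by the left submodule generated by the rows of $\cK$. By \eqref{e:normal}, on $\{\delta\neq0\}$ the module $\cM$ is generated over $\cO_X$ by the rows of $P$, and so is holonomic there. By (F1), $\cM[1/\delta]$ is holonomic on $X$. Hence the natural map $\cD_X^n\to\cM[1/\delta]$ has a holonomic image $\cL$ and a coherent kernel.

After shrinking $X$, this kernel has a finite free resolution. We obtain a resolution of $\cL$ as in Lemma~\ref{l:coker}, with $n_0=n$. Each row of $R$ vanishes in $\cM[1/\delta]$, so locally its class in $\cM$ is annihilated by a power of $\delta$. Shrinking the ball $X$ once more, we get
\begin{equation}\label{e:saturation}
\delta^aR=Q\cK
\end{equation}
for some integer $a\geq0$ and some matrix $Q$ of holomorphic differential operators.

Let $U:=X\cap\R^n$, and let $B\subset U$ be a closed ball centred at $0$. By Lemma~\ref{l:coker}, finitely many elements $w_1,\ldots,w_s$ span a complement of the image of ${}^tR$ in $\mathcal E'(B)^n$.

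Let $(\xi_\nu)$ be a sequence of smooth vector fields on $M$ such that $(\cK\xi_\nu)$ is bounded in $C^\infty$ and the numbers $\langle w_i,\xi_\nu\rangle$ are bounded. By \eqref{e:saturation} and (F3), the sequence $(R\xi_\nu)$ is bounded in $C^\infty(U)^{n_1}$. Any $w\in\mathcal E'(B)^n$ can be written as $w={}^tRw'+\sum_ic_iw_i$ with $w'\in\mathcal E'(B)^{n_1}$. Therefore
\[
\langle w,\xi_\nu\rangle=\langle w',R\xi_\nu\rangle+\sum_ic_i\langle w_i,\xi_\nu\rangle
\]
is bounded in $\nu$. Apply this to $w=\partial^\alpha\tau$, where $\tau$ runs through the Banach space of $\C^n$-valued measures on $B$. The uniform boundedness principle shows that $\sup_\nu\sup_B|\partial^\alpha\xi_\nu|<\infty$ for every $\alpha$.

Finally, cover $M$ by finitely many such balls $B$. The real and imaginary parts of all the corresponding forms $\langle w_i,\cdot\rangle$ have the property required in Definition~\ref{d:coercive}.
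\end{proof}

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:cases}}
Under the hypothesis of the theorem, $\sigma$ has finite rank by Lemma~\ref{l:rank}. It is then coercive by Proposition~\ref{p:coercive}, and Proposition~\ref{p:lie} gives the conclusion.

In cases (a) and (b) of the corollary, the structure is rigid at the given point, with $k=2$ and $k=1$ respectively. In case (c), condition (ii) of Theorem~\ref{t:jets} holds on the open set of Levi-nondegenerate points by \cite{CM}, and hence so does condition (i). Theorem~\ref{t:main} therefore applies in all three cases. \qed

\end{document}
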